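\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{mytheo}{Theorem}[section]
\newtheorem{myprop}[mytheo]{Proposition}
\newtheorem{mycoro}[mytheo]{Corollary}
\newtheorem{mylemma}[mytheo]{Lemma}
\newtheorem{myremark}[mytheo]{Remark}
\numberwithin{equation}{section}

\newcommand{\ov}{\overline}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Asymptotics for the Short Second Moment of GL(2) $L$-functions in $q$-Aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a level $1$ holomorphic Hecke cusp form and let $q=p^3$. Dasgupta showed that the second moment of $L(f\otimes\chi,\frac12)$ along a coset of the characters modulo $q^{2/3}$ is $O(q^{2/3+\varepsilon})$. We prove an asymptotic formula with a power saving for almost all cosets, and for every coset we replace $q^\varepsilon$ by $(\log q)^2/\log\log q$. For $q=p^j$ with $j$ fixed, the asymptotic formula holds for almost all cosets of the characters modulo any divisor $d>q^{1/2}$. When $d\geq q^{2/3+\varepsilon}$, we obtain the sharp bound $O(d\log q)$ for every coset.
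\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of Results}
The basic short moments in the $t$-aspect are due to Iwaniec \cite{Iw80}, who bounded the fourth moment of $\zeta(\frac12+it)$ on $[T,T+T^{2/3}]$, and to Good \cite{Go}, whose work evaluates the mean square of a cusp form $L$-function on intervals of length $T^{2/3+\varepsilon}$. In the $q$-aspect, a short interval corresponds to a coset of a group of Dirichlet characters. Petrow and Young \cite{PY} proved the analogue of Iwaniec's bound, and Dasgupta \cite[Theorem 1.4]{Da} treated cusp forms.

\begin{myprop}\label{prop:Das}
Let $f$ be a level $1$ holomorphic Hecke cusp form, $p$ an odd prime, and $\alpha$ a primitive character modulo $p^3$. Then
\begin{equation}\label{eq:Das}
\sum_{\psi \bmod p^2}|L(f\otimes\alpha\psi,\tfrac12)|^2\ll_{f,\varepsilon}p^{2+\varepsilon}.
\end{equation}
\end{myprop}

An extension to conductor $p^j$, with $\psi$ modulo $p^{\lceil 2j/3\rceil}$, is outlined in \cite[\S8]{Da}. In this paper we replace such bounds by an asymptotic formula for almost all cosets, including much shorter ones, and by logarithmic bounds for all cosets.

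Throughout, $f$ is a level $1$ holomorphic Hecke cusp form of weight $k$, $p$ is an odd prime, and
\begin{equation}\label{eq:setup}
q=p^j,\qquad d\mid q,\qquad q^{1/2}<d<q,\qquad K=q/d,\qquad \Delta=d^3/q^2=q/K^3 .
\end{equation}
The primitive characters modulo $q$ form $\varphi(K)$ cosets of the group of characters modulo $d$. For $\alpha$ primitive modulo $q$, put
\[
\mathcal M(\alpha)=\frac1{\varphi(d)}\sum_{\psi\bmod d}|L(f\otimes\alpha\psi,\tfrac12)|^2 .
\]
With $c_f=L(\mathrm{sym}^2f,1)/\zeta(2)$, the expected main term is
\[
\mathcal P_f(q)=2c_f\Big(\log\frac q{2\pi}+\gamma+\frac{\Gamma'}{\Gamma}\Big(\frac k2\Big)+\frac{L'}{L}(\mathrm{sym}^2f,1)-2\frac{\zeta'}{\zeta}(2)\Big).
\]

\begin{mytheo}\label{thm:asym}
For each $j\geq3$ there is $\delta=\delta(j)>0$ such that, under \eqref{eq:setup},
\[
\frac1{\varphi(K)}\sum_{\alpha}|\mathcal M(\alpha)-\mathcal P_f(q)|\ll_{f,j}q^{-2\delta},
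\]
where $\alpha$ runs over representatives of the cosets. In particular, $\mathcal M(\alpha)=\mathcal P_f(q)+O(q^{-\delta})$ for all but a proportion $O(q^{-\delta})$ of the cosets.
\end{mytheo}

The next theorem controls the exceptional cosets. It is uniform in both $p$ and $j$.

\begin{mytheo}\label{thm:every}
Assume \eqref{eq:setup}, and let $\varepsilon>0$.
\begin{itemize}
\item[(a)] If $d\geq q^{2/3}$, then every coset satisfies
\[
\mathcal M(\alpha)\ll_f\frac{(\log q)^2}{\log(\Delta\log q)} .
\]
In particular, $\mathcal M(\alpha)\ll_{f,\varepsilon}\log q$ if $d\geq q^{2/3+\varepsilon}$.
\item[(b)] We have $\mathcal M(\alpha)\ll_{f,\varepsilon}\log q$ for all but $O_f(q^\varepsilon/\Delta)$ cosets.
\item[(c)] Let $d\mu(t)$ be the probability measure proportional to $|\Gamma(\frac k2+it)|^2dt$. Let $c_f(p)=c_f(1+O(1/p))$ be the residue of $\sum_{p\nmid n}\lambda(n)^2n^{-s}$ at $s=1$, where $\lambda(n)$ are the Hecke eigenvalues of $f$. Then every coset satisfies
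\[
\frac1{\varphi(d)}\sum_{\psi\bmod d}\int_{\mathbb R}|L(f\otimes\alpha\psi,\tfrac12+it)|^2d\mu(t)=2c_f(p)\log q+O_f\big(1+\Delta^{-1/2}(\log q)^{1/2}\big).
\]
\end{itemize}
\end{mytheo}

For the family of Proposition \ref{prop:Das}, which has $p-1$ cosets, we obtain the following.

\begin{mycoro}
There is an absolute constant $\delta>0$ such that the sum in \eqref{eq:Das} is
\begin{align*}
&\varphi(p^2)\mathcal P_f(p^3)+O_f(p^{2-\delta})&&\text{for all but $O_f(p^{1-\delta})$ cosets,}\\
&O_{f,\varepsilon}(p^2\log p)&&\text{for all but $O_f(p^\varepsilon)$ cosets,}\\
&O_f\big(p^2(\log p)^2/\log\log p\big)&&\text{for every coset.}
\end{align*}
\end{mycoro}

\begin{myremark}
We do not prove the asymptotic formula at the central point for every coset. When $d=q^{2/3}$, our bound for a dyadic piece of the off-diagonal on a single coset is as large as the corresponding diagonal. This is the analogue of the barrier at $T^{2/3}$ in the $t$-aspect. The exponent $\delta(j)$ is small, and we have not computed it.
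\end{myremark}

\subsection{Notations}
We write $e(x)=e^{2\pi ix}$ and $f(z)=\sum_{n\geq1}\lambda(n)n^{(k-1)/2}e(nz)$ with $\lambda(1)=1$. The $\lambda(n)$ are real and $O(n^\varepsilon)$, and terms involving $\lambda(n)$ with $n\leq0$ are omitted. A star restricts a sum to integers or residues prime to $p$. Note that \eqref{eq:setup} gives $p\mid K$ and $pK\mid d$.

Implied constants may depend on $f$ and $\varepsilon$. In Sections \ref{sec:asym}, \ref{sec:bil} and \ref{subsec:lift} they may also depend on $j$ and $\eta$, and there $p$ is assumed large. The letter $C$ denotes an absolute constant, which may change from line to line.

Let $G=GL_2^+(\mathbb R)/\mathbb R^\times$ and $\Gamma=SL_2(\Z)$, and put
\[
\nn(x)=\mat1x01,\qquad \nn^-(x)=\mat10x1,\qquad \ba(y)=\mat y001,\qquad \mm_{b,D}=\mat1b0D .
\]
Let $W_0(y)=(2\pi y)^{k/2}e^{-2\pi y}/\Gamma(k/2)$. For $Z\geq1$, a \emph{$Z$-weight} is a function $y\mapsto w(ty)$ with $Z^{-1}\leq t\leq Z$, where either $w=W_0$, or $w$ is supported in $[\frac12,2]$ and $w^{(i)}\ll_iZ^i$ for all $i\geq 0$.

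\subsection{Sketch of Proof}
Orthogonality along a coset leads to sums of $\lambda(m)\lambda(n)$ over $m\equiv n\pmod d$, with $m\asymp M$, $n\asymp N$ and $MN\leq q^{2+\varepsilon}$. We use two estimates.

The first concerns shifted convolution sums. For a character $\omega$ modulo a positive power of $p$, let $r(\omega)$ be the larger of $p$ and its conductor. Given $Z$-weights $W_1,W_2$, put
\begin{align*}
S_\omega(h,y)&=\sumstar_n\frac{\lambda(n+h)\lambda(n)\ov\omega(n)}{\sqrt{(n+h)n}}W_1((n+h)y)\ov{W_2(ny)},\\
I_\omega(D)&=\int_{1/q}^\infty\sum_{l\neq0}(1+|l|Dy)^2|S_\omega(Dl,y)|^2\frac{dy}{y^2}.
\end{align*}

\begin{mytheo}\label{thm:shift}
Let $r\geq p$ and $D\geq p^2$ be powers of $p$ with $r\leq D$ and $rD\leq q$. Then
\[
\sum_{r(\omega)=r,\ \omega^2\neq1}I_\omega(D)\ll Z^C\frac{qr}{D}.
\]
There is an absolute $0<\delta_0\leq1$ such that $I_\omega(D)\ll Z^CqD^{-\delta_0}$ if $\omega$ is principal, or if $\omega$ is quadratic and $D\geq p^3$.
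\end{mytheo}

The proof uses no delta symbol or trace formula. The $S_\omega(Dl,y)$ are Fourier coefficients of automorphic functions, whose norms we bound by Bessel's inequality on the projective line modulo $r$ and by the contraction of the operator $U_p$. No logarithm is lost, and this gives Theorem \ref{thm:every}. After an application of Cauchy's inequality, it also handles all $M,N\leq q^{1+2\eta}$ in Theorem \ref{thm:asym}, for a small $\eta>0$.

When $N$ is larger, the functional equation shortens the $n$-sum and introduces the root number. We then need the second estimate.

\begin{mytheo}\label{thm:bil}
Assume \eqref{eq:setup} and let $0<\eta<\frac12$. Let $(A_m)$, $(B_n)$ be supported on integers in $[1,2q^{1-\eta}]$ prime to $p$. There is $\delta=\delta(j,\eta)>0$ such that
\[
\frac1{\varphi(K)}\sum_\alpha\Big|\frac1{\varphi(d)}\sum_{\psi\bmod d}\frac{\tau(\alpha\psi)^2}{q}\sum_{m,n}A_mB_n\ov{\alpha\psi}(mn)\Big|\ll_{j,\eta}p^{-\delta}\|A\|_2\|B\|_2 .
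\]
\end{mytheo}

Without the absolute values, this is a bilinear form in Kloosterman sums, and so a matrix coefficient of $SL_2(\Z/q\Z)$. We remove the absolute values by passing from vectors to positive operators, and then use expansion in that group. The invariant part of these operators is small because $d>q^{1/2}$.

\subsection{Short Moments and Earlier Methods}
The moment over all primitive characters was evaluated by Blomer and Mili\'cevi\'c \cite{BM} for suitably factorable moduli; see \cite{KMS,Pa} for the remaining moduli. For the second moment of Dirichlet $L$-functions along a coset, Garcia and Young \cite{GY} found an asymptotic formula with a secondary term, which Young \cite{Yo} traced to the root number.

In the $t$-aspect, Iwaniec's bound for sums over separated intervals \cite{Iw80} is the model for Theorem \ref{thm:every}(b). The mean square estimate of Ivi\'c and Motohashi \cite{IM} gives the fourth moment of $\zeta$ in almost all intervals of length $T^{1/2+\varepsilon}$, and is the model for Theorem \ref{thm:asym}. There the integration forces $M\asymp N$. The unbalanced terms, which are the main difficulty in Theorem \ref{thm:asym}, do not arise.

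Our treatment of shifted convolution sums as Fourier coefficients follows \cite{Go,BH}, and bounding periods by Sobolev norms is in the spirit of \cite{Re,Ve}. Shkredov \cite{Sh} applied the Bourgain--Gamburd method \cite{BG} to bilinear forms in Kloosterman sums with prime modulus. For composite moduli, see \cite{Pa,Ded}. Proposition \ref{prop:exp} below is a routine instance of that method, and is proved for completeness.

\section{Preliminary Results}

\subsection{Approximate Functional Equation}
For $\chi$ primitive modulo $q$, the function $\Lambda(\chi,s)=(q/2\pi)^s\Gamma(\frac k2+s)L(f\otimes\chi,\frac12+s)$ is entire, and
\begin{equation}\label{eq:FE}
\Lambda(\chi,s)=\epsilon_\chi\Lambda(\ov\chi,-s),\qquad \epsilon_\chi=i^k\tau(\chi)^2/q .
\end{equation}
Let $X_\chi(y)=\sum_n\lambda(n)\chi(n)n^{-1/2}W_0(ny)$. Then
\begin{equation}\label{eq:Hecke}
\int_0^\infty X_\chi(y)y^s\frac{dy}y=\frac{\Gamma(\frac k2+s)}{(2\pi)^s\Gamma(\frac k2)}L(f\otimes\chi,\tfrac12+s),\qquad X_\chi(y)=\epsilon_\chi\ov{X_\chi(1/(q^2y))}.
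\end{equation}
Applying \cite[Theorem 5.3]{IK} to $L(f\otimes\chi,s)L(f\otimes\ov\chi,s)$ gives
\begin{equation}\label{eq:AFE}
|L(f\otimes\chi,\tfrac12)|^2=2\sum_{m,n}\frac{\lambda(m)\lambda(n)\ov\chi(m)\chi(n)}{\sqrt{mn}}V\Big(\frac{mn}{q^2}\Big),\quad V(x)=\int_{(2)}\frac{\Gamma(\frac k2+s)^2}{\Gamma(\frac k2)^2(4\pi^2x)^{s}}\frac{ds}{2\pi is}.
\end{equation}
By Rankin--Selberg theory, $\sum\lambda(n)^2n^{-s}=\zeta(s)L(\mathrm{sym}^2f,s)/\zeta(2s)$, and
\begin{equation}\label{eq:RS}
\sumstar_{n\leq x}\frac{\lambda(n)^2}n=c_f(p)\log x+O(1)\qquad(x\geq1).
\end{equation}
This is uniform in $p$, since the inverse of the Euler factor at $p$ has bounded coefficients.

\subsection{Postnikov Formula}
Since $q\mid d^2$, the map $h\mapsto\chi(1+dh)$ is an additive character modulo $K$. So the cosets of primitive characters are
\[
\mathcal C_a=\{\chi\bmod q:\ \chi(1+dh)=e(ah/K)\text{ for all }h\},\qquad a\in(\Z/K\Z)^\times .
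\]
We write $\mathbb E_a$ for the mean over $\chi\in\mathcal C_a$, and $\mathcal M_a=\mathbb E_a|L(f\otimes\chi,\frac12)|^2$. For $p\nmid mn$,
\begin{equation}\label{eq:orth}
\mathbb E_a\,\ov\chi(m)\chi(n)=\begin{cases}e(al\ov m/K)&\text{if }n=m+dl,\\0&\text{if }d\nmid n-m.\end{cases}
\end{equation}

\subsection{Weights and Automorphic Functions}
For a function $\Phi$ on $G$ that is left invariant under $\nn(1)$, put
\[
\widehat\Phi(l,y)=\int_0^1\Phi(\nn(x)\ba(y))e(-lx)\,dx,\qquad U_D\Phi(g)=\frac1D\sum_{b\bmod D}\Phi(\mm_{b,D}\,g).
\]
Then $U_{p^i}=U_p^i$ and $\widehat{U_D\Phi}(l,y)=\widehat\Phi(Dl,y/D)$. Derivatives on $G$ are taken on the right, along a fixed basis of the Lie algebra, so they commute with left translations.

\begin{mylemma}\label{lem:vector}
For every $Z$-weight $W$ there is a smooth function $F$ on $\Gamma\backslash G$ with
\[
F(\nn(x)\ba(y))=\sum_n\frac{\lambda(n)}{\sqrt n}W(ny)e(nx).
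\]
Each derivative $\mathcal DF$ of order at most $2$ satisfies $\mathcal DF\ll Z^C$ and $U_p\mathcal DF\ll Z^Cp^{-1/2}$.
\end{mylemma}

\begin{proof}
For $W=W_0$, take the appropriate multiple $F_0$ of $(\det g)^{k/2}(g_{21}i+g_{22})^{-k}f(gi)$. All its derivatives are bounded. For $W=W_0(t\,\cdot)$, take $F_0(g\ba(t))$. Otherwise write $w(\xi)/W_0(\xi)=\int h(v)e(\xi v)\,dv$, and take $F(g)=\int h(v)F_0(g\ba(t)\nn(v))\,dv$.

The bound for $\mathcal DF$ holds because $\mathrm{Ad}(\ba(t)\nn(v))^{-1}$ has norm $O(Z(1+v^2))$ and $\int|h(v)|(1+v^2)^2dv\ll Z^C$. Finally, $\Phi=\mathcal DF$ inherits from $F_0$ the Hecke relation $U_p\Phi(g)=p^{-1/2}\lambda(p)\Phi(g)-p^{-1}\Phi(\ba(p)g)$.
\end{proof}

To pass from integrals over $y$ to a single value of $y$, we use
\begin{equation}\label{eq:sob}
|h(y)|^2\ll\int_y^{2y}\big(|h(x)|^2+|xh'(x)|^2\big)\frac{dx}x .
\end{equation}
If $W$ is a compactly supported $Z$-weight, then so is $Z^{-1}yW'(y)$. So the derivative in \eqref{eq:sob} will cost only a power of $Z$.

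\subsection{Growth in Finite Groups}
The first result below is the weighted Balog--Szemer\'edi--Gowers lemma; see \cite{BG} and \cite[Chapter 4]{Ta}. The second is part of Helfgott's Key Proposition \cite{He}.

\begin{myprop}\label{prop:BSG}
There is an absolute constant $C_0$ with the following property. Let $\nu$ be a symmetric probability measure on a finite group, let $R\geq2$, and suppose $\|\nu*\nu\|_2\geq R^{-1}\|\nu\|_2$. Then there is a symmetric set $H\ni1$ such that $H\cdot H$ is covered by at most $R^{C_0}$ left translates of $H$, $|H|\leq R^{C_0}\|\nu\|_2^{-2}$, and $\nu(xH)\geq R^{-C_0}$ for some $x$.
\end{myprop}

\begin{myprop}\label{prop:Hel}
Let $\eta>0$. If $H\subset SL_2(\F_p)$ lies in no proper subgroup and $|H|>p^\eta$, then every element of $SL_2(\F_p)$ is a product of $O_\eta(1)$ elements of $H\cup H^{-1}$.
\end{myprop}

We also use Dickson's classification: for $p\geq5$, a proper subgroup of $SL_2(\F_p)$ has order at most $120$ or preserves a set of one or two points of $\mathbb P^1(\F_{p^2})$.

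\section{Reduction of Theorem \ref{thm:every} to Theorem \ref{thm:shift}}

\subsection{The Off-Diagonal Terms}
For $Z$-weights $W_1,W_2$, define
\[
E_a(y)=\sum_{l\neq0}\sumstar_n\frac{\lambda(n+dl)\lambda(n)}{\sqrt{(n+dl)n}}\,e\Big(\frac{al\ov n}K\Big)W_1((n+dl)y)\ov{W_2(ny)} .
\]
Let $g_r(\omega,l)=\sum^*_{x\bmod r}\ov\omega(x)e(lx/r)$. Then
\[
e\Big(\frac{al\ov n}K\Big)=\frac1{\varphi(K)}\sum_{\omega\bmod K}\omega(a)\ov\omega(n)g_K(\omega,l).
\]
If $r=r(\omega)$, then $g_K(\omega,l)$ vanishes unless $l=l'K/r$, in which case it equals $(K/r)g_r(\omega,l')$. Hence
\begin{equation}\label{eq:Eomega}
E_a(y)=\sum_{\omega\bmod K}\omega(a)\widetilde E_\omega(y),\qquad \widetilde E_\omega(y)=\frac1{\varphi(r)}\sum_{l\neq0}g_r(\omega,l)S_\omega\Big(\frac{ql}r,y\Big),\quad r=r(\omega).
\end{equation}
One term here is not covered by Theorem \ref{thm:shift}. We postpone its treatment to Section \ref{sec:rem}.

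\begin{mylemma}\label{lem:quad}
If $q=p^3$ and $\omega$ is quadratic, then $\widetilde E_\omega(y)\ll Z^Cp^{-1/500}$ for $1/q\leq y\leq1$.
\end{mylemma}

\begin{myprop}\label{prop:E}
Write $E_a=E_a'+E_a''$, where $E_a''$ is the contribution of $\omega^2=1$ to \eqref{eq:Eomega}. There is an absolute $\delta_1>0$ such that
\[
\sumstar_{a\bmod K}\int_{1/q}^1|E_a'(y)|^2\frac{dy}y\ll\frac{Z^C}\Delta,\qquad \max_a\int_{1/q}^1|E_a''(y)|^2\frac{dy}y\ll Z^Cq^{-\delta_1}.
\]
\end{myprop}

\begin{proof}
Let $r=r(\omega)$ and $D=q/r\geq d$. We have $|g_r(\omega,l)|^2\leq r$ if $\omega$ is non-principal, and $|g_p(\omega,l)|^2\leq1+p^2\mathbf 1_{p\mid l}$ if it is principal. In both cases,
\[
\sum_{l\neq0}\frac{|g_r(\omega,l)|^2}{(1+|l|Dy)^2}\ll\frac r{Dy}.
\]
By Cauchy's inequality, $\int_{1/q}^1|\widetilde E_\omega(y)|^2dy/y\ll I_\omega(D)/q$. By orthogonality in $a$ and Theorem \ref{thm:shift}, the first expression in the proposition is $\ll Z^CK\sum_{r\mid K}r^2/q\ll Z^C/\Delta$. The second bound follows from the last part of Theorem \ref{thm:shift}, with $D=q/p\geq q^{2/3}$, and from Lemma \ref{lem:quad}.
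\end{proof}

\subsection{Proof of Theorem \ref{thm:every}}
By \eqref{eq:Hecke},
\[
|L(f\otimes\chi,\tfrac12)|\leq2\Big|\int_{1/q}^1X_\chi(y)\frac{dy}y\Big|+O(1).
\]
Let $J$ be a positive integer and $Z=q^{1/J}$. Split $[1/q,1]$ into $J$ intervals of the form $[y_0,Zy_0]$, apply Cauchy's inequality to the sum over these intervals, and average over $\mathcal C_a$. This gives
\[
\mathcal M_a\ll1+J\int_{1/Z}^Z\int_{1/q}^1\big|\mathbb E_aX_\chi(ty)\ov{X_\chi(y)}\big|\frac{dy}y\frac{dt}t .
\]
By \eqref{eq:orth}, with $W_1=W_0(t\,\cdot)$ and $W_2=W_0$,
\begin{equation}\label{eq:corr}
\mathbb E_aX_\chi(ty)\ov{X_\chi(y)}=\sumstar_n\frac{\lambda(n)^2}nW_0(nty)W_0(ny)+E_a(y).
\end{equation}
Since $\int_0^\infty W_0(t)\,dt/t=1$, the first term contributes $O(\log q)$ to the double integral, by \eqref{eq:RS}. By Proposition \ref{prop:E}, the term $E_a''$ contributes $O(1)$ once $J\geq J_0$, for an absolute integer $J_0$. Let $\mathcal E_a$ be the contribution of $E_a'$. Cauchy's inequality and Proposition \ref{prop:E} give an absolute $C_1$ such that
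\[
\mathcal M_a\ll J(\log q+\mathcal E_a),\qquad \sumstar_{a\bmod K}\mathcal E_a^2\ll\frac{q^{C_1/J}\log q}\Delta\qquad(J\geq J_0).
\]

For (a), take $J=J_0+\lceil C_1\log q/\log(\Delta\log q)\rceil$. Then $q^{C_1/J}\leq\Delta\log q$, so $\mathcal E_a\ll\log q$ for every $a$. Also $J\ll\log q/\log(\Delta\log q)$, because $\Delta\leq q$.

For (b), take $J=J_0+\lceil C_1/\varepsilon\rceil$. Then $\mathcal E_a>\log q$ for only $O(q^\varepsilon/\Delta)$ values of $a$.

For (c), Plancherel's formula and \eqref{eq:Hecke} give, with $\kappa=\int_0^\infty W_0(y)^2dy/y$,
\[
\int_{\mathbb R}|L(f\otimes\chi,\tfrac12+it)|^2d\mu(t)=\frac2\kappa\int_{1/q}^1|X_\chi(y)|^2\frac{dy}y+O(1).
\]
Insert \eqref{eq:corr} with $t=1$. The first term integrates to $\kappa c_f(p)\log q+O(1)$, by \eqref{eq:RS}. The second integrates to $O(1+\Delta^{-1/2}(\log q)^{1/2})$, by Cauchy's inequality and Proposition \ref{prop:E}. \qed

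\section{Reduction of Theorem \ref{thm:asym} to Theorems \ref{thm:shift} and \ref{thm:bil}}\label{sec:asym}

We average \eqref{eq:AFE} over $\mathcal C_a$. The terms $m=n$ give $2\sum^*_n\lambda(n)^2n^{-1}V(n^2/q^2)$. Removing the condition $p\nmid n$ costs $O(q^\varepsilon/p)$. Moving the contour in $V$ to $\Re s=-\frac18$, past a double pole at $0$, we then obtain $\mathcal P_f(q)+O(q^{-1/4})$.

In the terms $m\neq n$, insert smooth dyadic partitions of unity, with $m\asymp M$ and $n\asymp N$. The pairs with $MN>q^{2+\varepsilon}$ are negligible. For the other $O(\log^2q)$ pairs, move the contour in $V$ to $\Re s=\varepsilon$ and truncate it at $|\Im s|\leq q^\varepsilon$. This separates $m$ and $n$ at the cost of a factor $q^{O(\varepsilon)}$. By complex conjugation we may assume $M\leq N$.

By \eqref{eq:orth}, it remains to obtain a power saving for
\[
\mathcal B=\frac1{\varphi(K)}\sumstar_{a\bmod K}|\mathcal B_a|,\qquad \mathcal B_a=\sumstar_m\sum_{l\neq0}A_mB_{m+dl}\,e\Big(\frac{al\ov m}K\Big).
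\]
Here $A_m=\mathbf 1_{p\nmid m}\lambda(m)m^{-1/2}w(m/M)$ and $B_n=\mathbf 1_{p\nmid n}\lambda(n)n^{-1/2}w(n/N)$, where $w$ is supported in $[\frac12,2]$ and $w^{(i)}\ll_iq^{i\varepsilon}$. We choose $\eta>0$ small in terms of $j$, and then $\varepsilon$ small in terms of $\eta$ and $j$. With these choices, Theorem \ref{thm:asym} follows from \eqref{eq:R1}, \eqref{eq:R2} and \eqref{eq:R3} below.

\subsection{The Balanced Range}
Suppose $M>q^{1-\eta}$, so that $M,N\in[q^{1-\eta},q^{1+2\eta}]$. Then $\mathcal B_a=E_a(1/q)$ for the $q^{2\eta}$-weights $W_1(y)=w(qy/N)$ and $W_2(y)=\ov w(qy/M)$. Since $K\Delta=d/K\geq p$, Proposition \ref{prop:E} and \eqref{eq:sob} give
\begin{equation}\label{eq:R1}
\mathcal B^2\ll q^{C\eta}(p^{-1}+q^{-\delta_1}).
\end{equation}

\subsection{The Intermediate Range}
Suppose $M\leq q^{1-\eta}$ and $N\leq q^{1+2\eta}$. Only $|l|\leq L_0=2N/d$ occur, so we may assume $N\geq d/2$. Put $M_0=\min(N,q^{1-\eta})$, and note that $M_0\geq\max(M,K)$.

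Choose $s(a)$ of modulus $1$ with $s(a)\mathcal B_a=|\mathcal B_a|$, and set
\[
\sigma(h)=\frac1{\varphi(K)}\sumstar_{a\bmod K}s(a)e\Big(\frac{ah}K\Big),\qquad c_u(l)=\sigma(l\ov u)\mathbf 1_{0<|l|\leq L_0}.
\]
Thus $\mathcal B=\sum^*_mA_m\sum_lB_{m+dl}c_m(l)$. By Parseval, $\sum_{h\bmod K}|\sigma(h)|^2\leq\frac32$. The map $u\mapsto l\ov u$ is at most $(l,K)$-to-one, so
\begin{equation}\label{eq:c2}
\sumstar_{u\bmod K}\sum_l|c_u(l)|^2\ll\sum_{0<|l|\leq L_0}(l,K)\ll L_0 .
\end{equation}
Summing geometric series, we also have, for all real $\xi$,
\begin{equation}\label{eq:cinf}
\sum_lc_u(l)e(l\xi)\ll\frac1K\sum_{a\bmod K}\min\Big(L_0,\Big\|\xi+\frac aK\Big\|^{-1}\Big)\ll\frac{L_0}K+\log q\ll q^{2\eta}.
\end{equation}

Fix a Schwartz function $\Omega\geq0$ with $\Omega\geq1$ on $[0,2]$ and $\widehat\Omega$ compactly supported. Let $t_0$ be a quadratic non-residue modulo $p$. By Cauchy's inequality and positivity,
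\begin{equation}\label{eq:CS}
\mathcal B^2\ll q^\varepsilon\sum_{t\in\{1,t_0\}}\ \sumstar_{m\in\Z}\Omega\Big(\frac m{M_0}\Big)\Big|\sum_lB_{m+dl}\,c_{tm}(l)\Big|^2 .
\end{equation}
The term $t=t_0$ has been added in order to cancel the quadratic character below.

We open the square. By \eqref{eq:c2}, the diagonal terms contribute
\[
\ll q^{2\varepsilon}\,\frac1N\,\frac{M_0}K\,L_0\ll q^{2\varepsilon-\eta}.
\]
In the other terms, write the two shifts as $l+h$ and $l$, and put $n=m+dl\equiv m\pmod K$. By Fourier inversion of $\Omega$, their contribution to the sum in \eqref{eq:CS} is
\begin{equation}\label{eq:off}
\int\widehat\Omega(\theta)\sum_{h\neq0}\ \sumstar_{u\bmod K}\big(\beta(h,u)+\beta(h,t_0u)\big)T(h,u)\,d\theta,
\end{equation}
where
\[
\beta(h,u)=\sum_lc_u(l+h)\ov{c_u(l)}\,e\Big(-\frac{\theta dl}{M_0}\Big),\qquad T(h,u)=\sum_{n\equiv u\,(K)}B_{n+dh}\ov{B_n}\,e\Big(\frac{\theta n}{M_0}\Big).
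\]
By Plancherel on $\Z$, \eqref{eq:cinf} and \eqref{eq:c2}, we have $\sum_{h,u}|\beta(h,u)|^2\ll q^{4\eta}L_0$.

Next put $y=1/\min(N,q)$. Since $1\leq Ny\leq q^{2\eta}$ and $N/M_0\leq q^{3\eta}$, there are compactly supported $q^{3\eta}$-weights for which
\[
T(h,u)=\frac1{\varphi(K)}\sum_{\omega\bmod K}\omega(u)S_\omega(dh,y).
\]
The quadratic character contributes nothing to \eqref{eq:off}, because it takes the value $-1$ at $t_0$. For the other characters, Theorem \ref{thm:shift} with $D=d$ and \eqref{eq:sob} give
\[
\frac1{\varphi(K)}\sum_{\omega\text{ not quadratic}}\ \sum_{h\neq0}|S_\omega(dh,y)|^2\ll q^{C\eta}\,\frac{qy}K\Big(\frac Kd+d^{-\delta_0}\Big)\ll\frac{q^{C\eta}}{L_0p^{\delta_0}} .
\]
Applying Cauchy's inequality to \eqref{eq:off}, we conclude that
\begin{equation}\label{eq:R2}
\mathcal B^2\ll q^{2\varepsilon-\eta}+q^{C\eta}p^{-\delta_0/2}.
\end{equation}

\subsection{The Unbalanced Range}
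Suppose $M\leq q^{1-\eta}$ and $N>q^{1+2\eta}$. The supports of $A$ and $B$ are disjoint, so $\mathcal B_a=\mathbb E_a\sum_{m,n}A_mB_n\ov\chi(m)\chi(n)$. Let $\widetilde w$ be the Mellin transform of $w$. By Mellin inversion and \eqref{eq:FE},
\[
\sum_nB_n\chi(n)=\epsilon_\chi\sum_n\frac{\lambda(n)\ov\chi(n)}{\sqrt n}w^*\Big(\frac{nN}{q^2}\Big),\qquad w^*(x)=\int_{(2)}\frac{\widetilde w(-s)\Gamma(\frac k2+s)}{(4\pi^2x)^{s}\Gamma(\frac k2-s)}\frac{ds}{2\pi i}.
\]
Stirling's formula gives $w^*(x)\ll_cq^\varepsilon(q^{2\varepsilon}/x)^c$ for every $c\geq0$. So the terms with $n>q^{1-\eta}$ are negligible, and the remaining coefficients have $\ell^2$-norm $O(q^{2\varepsilon})$. Theorem \ref{thm:bil} now yields
\begin{equation}\label{eq:R3}
\mathcal B\ll q^{3\varepsilon}p^{-\delta(j,\eta)} .
\end{equation}

\section{Harmonic Analysis}\label{sec:harm}

In this section we prove Theorem \ref{thm:shift}. All $L^2$-norms are taken with respect to the invariant probability measure on a quotient of $G$ by a congruence subgroup. They do not depend on the subgroup, and are unchanged by left translation by $GL_2^+(\mathbb Q)$. For an even character $\xi$ modulo $r$, let $L^2(r,\xi)$ be the space of square-integrable $\Psi$ with $\Psi(\gamma g)=\xi(\gamma_{22})\Psi(g)$ for $\gamma\in\Gamma_0(r)$. It is preserved by $U_p$.

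Let $\mathbb P$ be a set of representatives for the primitive row vectors in $(\Z/r\Z)^2$, up to units. Then $|\mathbb P|=r(1+1/p)$, and bottom rows identify $\Gamma_0(r)\backslash\Gamma$ with $\mathbb P$. We write $[v,w]$ for the determinant with rows $v,w$.

\subsection{An Application of Bessel's Inequality}
For functions $F_1,F_2$ on $\Gamma\backslash G$ and a primitive character $\omega$ modulo $r$, define
\begin{equation}\label{eq:Psi}
\Psi_\omega(g)=\frac1{r\tau(\omega)}\sum_{b,b'\bmod r}\omega(b-b')F_1(\mm_{b,r}\,g)\ov{F_2(\mm_{b',r}\,g)} .
\end{equation}

\begin{mylemma}\label{lem:Bessel}
If $|F_1|,|F_2|\leq1$, then $|\Psi_\omega|\leq1$, $\Psi_\omega\in L^2(r,\ov\omega^2)$, and
\[
\sum_{r(\omega)=r,\ \omega^2\neq1}\|\Psi_\omega\|^2\leq3 .
\]
\end{mylemma}

\begin{proof}
The matrix $(\omega(b-b'))$ has norm $\sqrt r$, which gives the first claim.

Fix $g$. For a primitive vector $v$, let $F_i[v]=F_i(\mm g)$, where $\mm$ is any matrix of determinant $r$ whose rows generate $\Z v+r\Z^2$. This is well defined, and is unchanged when $v$ is multiplied by a unit. Let $\gamma\in\Gamma$ have bottom row $w$, and put $v_b=(1,b)\gamma$. Then $F_i(\mm_{b,r}\gamma g)=F_i[v_b]$. The $v_b$ are exactly the vectors with $[v,w]=1$, and $[v_{b'},v_b]=b-b'$. Hence
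\[
\Psi_\omega(\gamma g)=\frac1{r\tau(\omega)}\sum_{v,v'\in\mathbb P}\kappa_{w,\omega}(v,v')F_1[v]\ov{F_2[v']},\qquad \kappa_{w,\omega}(v,v')=\omega([v',v])\,\ov\omega([v,w][v',w]).
\]
The kernel does not depend on the choice of representatives $v,v'$. Taking $\gamma\in\Gamma_0(r)$ gives the second claim.

If $h\in GL_2(\Z/r\Z)$ and $wh=tw$, then $\kappa_{w,\omega}(vh,v'h)=\omega(t^2/\det h)\kappa_{w,\omega}(v,v')$. Suppose that $\kappa_{w,\omega}$ and $\kappa_{w',\omega'}$ are not orthogonal in $\ell^2(\mathbb P\times\mathbb P)$. Then
\begin{equation}\label{eq:eig}
\omega(t^2/\det h)=\omega'(t'^2/\det h)\qquad\text{whenever }wh=tw,\ w'h=t'w'.
\end{equation}
If $w,w'$ form a basis, take $t=1$ and $t'$ arbitrary to get $\omega'=\ov\omega$.

Otherwise, choose a basis $z,w$ and scale $w'$ so that $w'=w+xz$ with $p\mid x$. Let $h$ fix $w$ and send $z$ to $sz+bw$, so that $\det h=s$. Then $w'h=(1+xb)w'$ provided that $xs=x(1+xb)$. If $x=0$, every unit $s$ is allowed, and \eqref{eq:eig} gives $\omega=\omega'$. If $x\neq0$, then $p^2\mid r$ and we take $s=1+r/p$. Both $b=0$ and a solution of $xb=r/p$ are allowed. They give $\omega(s)=\omega'(s)$ and $\ov\omega(s)=\omega'(s)$. This is impossible, since $\omega(s)$ has odd order $p$.

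Now split the characters with $\omega^2\neq1$ into two sets, neither containing a conjugate pair. As $\omega$ runs over either set and $w$ over $\mathbb P$, the kernels $\kappa_{w,\omega}$ are pairwise orthogonal, with squared norms at most $r^2$. By Bessel's inequality,
\[
\sum_\omega\frac1{|\mathbb P|}\sum_{\gamma\in\Gamma_0(r)\backslash\Gamma}|\Psi_\omega(\gamma g)|^2\leq\frac{2r^2|\mathbb P|^2}{r^3|\mathbb P|}\leq3 .
\]
Integrating over $g\in\Gamma\backslash G$ finishes the proof.
\end{proof}

\subsection{The Operator $U_p$}
Part (a) below is the $L^2$ form of a classical property of newforms with primitive nebentypus.

\begin{mylemma}\label{lem:Up}
\begin{itemize}
\item[(a)] If $\xi$ is primitive modulo $r$ and $\Psi\in L^2(r,\xi)$, then $\|U_p\Psi\|=p^{-1/2}\|\Psi\|$.
\item[(b)] The operator $U_p$ preserves the functions of mean zero in $L^2(p,1)$. On that space $\|U_p\|\leq1$ and $\|U_p^2\|\leq p^{-\delta_2}$, for an absolute $0<\delta_2\leq1$.
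\end{itemize}
\end{mylemma}

\begin{proof}
Suppose first that $p^2\mid r$, and put $t=r/p$. Then
\[
\mm_{b,p}\,\nn^-(t)\,\mm_{b,p}^{-1}=\begin{pmatrix}1+bt&-b^2t/p\\ r&1-bt\end{pmatrix}\in\Gamma_0(r).
\]
So $g\mapsto\Psi(\mm_{b,p}\,g)$ is an eigenfunction of left translation by $\nn^-(t)$, with eigenvalue $\xi(1-bt)$. These $p$ eigenvalues are distinct. The functions are therefore orthogonal, and (a) follows.

Now let $r=p$, and put $\mathcal W\Psi(g)=\Psi(\mat0{-1}p0g)$. Then
\begin{equation}\label{eq:UW}
p\,U_p\Psi(g)=\sum_{b\bmod p}\mathcal W\Psi\big(\mat0{-1}1bg\big).
\end{equation}
For fixed $g$, the value $\mathcal W\Psi(\gamma g)$ is a function $\phi(v)$ of the bottom row $v$ of $\gamma\in\Gamma$ modulo $p$, and $\phi(tv)=\ov\xi(t)\phi(v)$. If $\gamma$ has bottom row $w$, then \eqref{eq:UW} gives
\[
p\,U_p\Psi(\gamma g)=\sum_{v\in\mathbb P}\xi([v,w])\phi(v).
\]
For $\xi\neq1$, the matrix $(\xi([v,w]))$ is $\sqrt p$ times a unitary matrix. Indeed, for $w'\neq w$ in $\mathbb P$, the value $[v,w']$ runs over $\F_p$ as $v$ runs over the line $[v,w]=1$. This proves (a).

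For (b), let $P$ be the orthogonal projection of $L^2(p,1)$ onto $L^2(\Gamma\backslash G)$. Then \eqref{eq:UW} says that
\begin{equation}\label{eq:UP}
U_p=(1+p^{-1})P\mathcal W-p^{-1}\mathcal W=(2P-1)Q\mathcal W,\qquad Q=p^{-1}+(1-p^{-1})P .
\end{equation}
All these operators preserve mean zero, $\mathcal W$ and $2P-1$ are unitary, and $\|Q\|\leq1$. The operator $P\mathcal WP$ is the average over the $p+1$ Hecke neighbours. By the known bounds towards the Ramanujan conjecture \cite{Ki}, its norm on functions of mean zero is at most $\beta=(p^{3/4}+p^{1/4})/(p+1)<1$. Hence
\[
\|U_p^2\|=\|Q\mathcal WQ\|\leq1-(1-p^{-1})^2(1-\beta).
\]
The right side is less than $1$ for every $p$, and is $O(p^{-1/4})$.
\end{proof}

\subsection{Final Steps}\label{subsec:final}
Let $F_1,F_2$ be attached to $W_1,W_2$ by Lemma \ref{lem:vector}. For non-principal $\omega$, define $\Psi_\omega$ by \eqref{eq:Psi} with $r=r(\omega)$. For principal $\omega$, put $\Psi_\omega=U_p(F_1\ov{F_2})-U_pF_1\cdot\ov{U_pF_2}$. Inserting the Fourier expansions gives $\widehat\Psi_\omega(l,y)=S_\omega(rl,y/r)$ in both cases. Therefore
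\[
\Phi_\omega=U_{D/r}\Psi_\omega\qquad\text{satisfies}\qquad\widehat\Phi_\omega(l,y)=S_\omega(Dl,y/D).
\]

If $\omega^2\neq1$, then $\omega^2$ is primitive modulo $r$, since $p$ is odd. In this case put $\Phi_\omega^0=\Phi_\omega$. Lemmas \ref{lem:Bessel} and \ref{lem:Up}(a) give
\begin{equation}\label{eq:n1}
\sum_{r(\omega)=r,\ \omega^2\neq1}\|\Phi^0_\omega\|^2\ll Z^Cr/D .
\end{equation}
If $\omega^2=1$, let $\Phi^0_\omega$ be $\Phi_\omega$ minus its mean, and write $D=p^i$. By Lemmas \ref{lem:vector} and \ref{lem:Up}(b),
\[
Z^{-C}\|\Phi_\omega^0\|\ll\begin{cases}p^{-\delta_2\lfloor(i-1)/2\rfloor}&\text{if $\omega$ is quadratic,}\\ p^{-\delta_2\lfloor i/2\rfloor}+p^{-1-\delta_2\lfloor(i-1)/2\rfloor}&\text{if $\omega$ is principal.}\end{cases}
\]
We have $i\geq3$ in the first case and $i\geq2$ in the second, so
\begin{equation}\label{eq:n2}
\|\Phi_\omega^0\|^2\ll Z^CD^{-\delta_2/2}.
\end{equation}
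By Leibniz's rule, a derivative of $\Phi_\omega$ is a sum of functions of the same form, built from derivatives of $F_1,F_2$. Derivatives of positive order have mean zero. So \eqref{eq:n1} and \eqref{eq:n2} also hold for $\mathcal D\Phi_\omega^0$, for all $\mathcal D$ of order at most $2$.

The derivative along $\mat0100$ acts at $\nn(x)\ba(y)$ as $y\,\partial_x$. By Parseval's formula and the Sobolev inequality on $SO(2)$,
\[
\sum_{l\neq0}(1+|l|y)^2|\widehat\Phi_\omega(l,y)|^2\ll\sum_{\operatorname{ord}\mathcal D\leq2}\int_0^1\int_{SO(2)}|\mathcal D\Phi_\omega^0(\nn(x)\ba(y)\theta)|^2\,d\theta\,dx .
\]
We integrate this over $y\geq Y=D/q$ against $dy/y^2$. The strip $0\leq x\leq1$, $y>Y$ contains $O(1+1/(rY))$ points of any $\Gamma_0(r)$-orbit in the upper half plane \cite[Lemma 2.10]{Iw02}, and $\Gamma_0(r)$ has covolume $\asymp r$. Hence
\[
I_\omega(D)=D\int_Y^\infty\sum_{l\neq0}(1+|l|y)^2|\widehat\Phi_\omega(l,y)|^2\frac{dy}{y^2}\ll(rD+q)\sum_{\operatorname{ord}\mathcal D\leq2}\|\mathcal D\Phi_\omega^0\|^2 .
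\]
Since $rD\leq q$, Theorem \ref{thm:shift} follows from \eqref{eq:n1} and \eqref{eq:n2}. \qed

\section{Expansion and the Root Number}\label{sec:bil}

In this section we prove Theorem \ref{thm:bil}. Let $\mathbf G=SL_2(\Z/q\Z)$ and $J=\lfloor p^\eta\rfloor$. Let $\mu_0$ be the distribution of $\nn^-(i')\nn(i)\in\mathbf G$, where $i,i'$ are independent and uniform in $\{1,\dots,J\}$.

In any representation of $\mathbf G$, conjugation by diagonal matrices shows that the set of eigenvalues of $\nn(1)$ is stable under $\zeta\mapsto\zeta^{t^2}$ for $p\nmid t$. The conjugates of $\nn(1)$ generate $\mathbf G$. It follows that
\begin{equation}\label{eq:dim}
\dim\rho\geq\tfrac12(p-1)\ \text{ if $\rho$ is non-trivial},\qquad \dim\rho\geq\tfrac12\varphi(q)\ \text{ if }\rho(\nn(q/p))\neq1 .
\end{equation}

\subsection{A Spectral Gap}
We postpone the proof of the next lemma to Section \ref{sec:rem}.

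\begin{mylemma}\label{lem:lift}
Let $p\geq5$, and let $H\subset\mathbf G$ be a symmetric set that contains $1$ and maps onto $SL_2(\F_p)$. Then every element of $\mathbf G$ is a product of $O_j(1)$ elements of $H$.
\end{mylemma}

\begin{myprop}\label{prop:exp}
There is $\delta'=\delta'(j,\eta)>0$ such that $\|\rho(\mu_0)\|\ll p^{-\delta'}$ for every unitary representation $\rho$ of $\mathbf G$ without non-zero invariant vectors.
\end{myprop}

\begin{proof}
Let $z,z'\in\mathbb P^1(\F_{p^2})$. The equation $\nn(i)z=\nn^-(-i')z'$ has at most $J$ solutions. Indeed, $i'$ determines $i$ unless $z=[1:0]$, $i$ determines $i'$ unless $z'=[0:1]$, and if both exceptions hold there is no solution.

By Dickson's classification, the reduction of $\mu_0$ modulo $p$ therefore gives mass at most $120/J$ to every left coset of a proper subgroup of $SL_2(\F_p)$, and in particular to every point. The same holds for each convolution power $\nu$ of the symmetric measure $\mu_1=\check\mu_0*\mu_0$, where $\check\mu_0(g)=\mu_0(g^{-1})$.

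Let $0<\kappa\leq\eta/(2C_0)$, and suppose that such a $\nu$ satisfies
\begin{equation}\label{eq:flat}
\|\nu*\nu\|_2\geq p^{-\kappa}\|\nu\|_2 .
\end{equation}
Take $H$ from Proposition \ref{prop:BSG} with $R=p^\kappa$. Since $\nu(xH)\geq p^{-\eta/2}$, the reduction of $H$ lies in no proper subgroup and has more than $p^{\eta/3}$ elements. By Proposition \ref{prop:Hel} and Lemma \ref{lem:lift}, the $b$-fold product of $H$ is $\mathbf G$ for some $b=b(j,\eta)$. Hence
\[
|\mathbf G|\leq R^{C_0(b-1)}|H|\leq p^{C_0b\kappa}\|\nu\|_2^{-2}.
\]
We fix $\kappa$ so small that $C_0b\kappa\leq\frac12$.

Every probability measure on $\mathbf G$ has $\ell^2$-norm between $p^{-3j/2}$ and $1$. So \eqref{eq:flat} holds for $\nu=\mu_1^{*2^s}$ with some $0\leq s\leq3j/(2\kappa)$. For non-trivial irreducible $\rho$, Plancherel's formula and \eqref{eq:dim} give
\[
\tfrac12(p-1)\|\rho(\mu_0)\|^{2^{s+2}}=\tfrac12(p-1)\|\rho(\nu)\|^2\leq|\mathbf G|\,\|\nu\|_2^2\leq p^{1/2}.\qedhere
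\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:bil}}
Assume $\|A\|_2=\|B\|_2=1$. Let $GL_2(\Z/q\Z)$ act on $\mathcal V=\ell^2(\mathbb P^1(\Z/q\Z))$ through its action on column vectors. Define unit vectors $v,v'\in\mathcal V$ by
\[
v([x:1])=\frac1{\sqrt q}\sum_mA_me\Big(\frac{mx}q\Big),\qquad v'([1:x])=\frac1{\sqrt q}\sum_n\ov{B_n}\,e\Big(-\frac{nx}q\Big)\qquad(x\bmod q),
\]
each extended by zero. For primitive $\chi$,
\[
\frac{\tau(\chi)^2}q\sum_{m,n}A_mB_n\ov\chi(mn)=\sumstar_{x,x'\bmod q}\chi(x)\ov\chi(x')\,v([x:1])\,\ov{v'([x':1])}.
\]
By \eqref{eq:orth}, the mean of this over $\mathcal C_a$ is $K\langle P_av,v'\rangle$, where
\[
P_av(z)=\frac1K\sum_{h\bmod K}e\Big(\frac{ah}K\Big)v(\ba(1+dh)z).
\]

The group $\mathcal A$ of matrices congruent to $1$ modulo $d$ is normal, and it is abelian because $q\mid d^2$. Decompose $\mathcal V=\bigoplus_\xi\mathcal V_\xi$ according to the characters $\xi$ of $\mathcal A$. Each $P_a$ is the projection onto a sum of spaces $\mathcal V_\xi$, and different $a$ involve disjoint sets of $\xi$. So the left side in Theorem \ref{thm:bil} is at most $\frac32\Sigma$, where
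\[
\Sigma=\sum_\xi|\langle v_\xi,v'_\xi\rangle| .
\]

For $u\in\mathcal V$, define the positive operator
\[
T(u)=\sum_{u_\xi\neq0}\frac{u_\xi u_\xi^*}{\|u_\xi\|}.
\]
We give $\mathrm{End}(\mathcal V)$ the Hilbert--Schmidt inner product, and let $\mathbf G$ act on it by conjugation. Since $\mathcal A$ is normal, $T(gu)=gT(u)g^{-1}$. Also
\[
\langle T(u),T(u')\rangle=\sum_\xi\frac{|\langle u_\xi,u'_\xi\rangle|^2}{\|u_\xi\|\|u'_\xi\|},
\]
where terms with vanishing denominator are omitted. This gives $\|T(u)\|=\|u\|$. It also gives $\|T(u)-T(u')\|^2\leq2\|u-u'\|^2$, on using $1-c^2\leq2(1-c)$ for each $\xi$. By Cauchy's inequality,
\begin{equation}\label{eq:Sigma}
\Sigma^2\leq\langle T(v),T(v')\rangle .
\end{equation}

For $|i|\leq J$, the restriction on the supports of $A$ and $B$ gives
\[
\|\nn(i)v-v\|+\|\nn^-(i)v'-v'\|\ll Jq^{-\eta}\leq p^{-\eta}.
\]
So on the right of \eqref{eq:Sigma} we may replace $v,v'$ by $\nn(i)v$, $\nn^-(-i')v'$, and average over $i,i'$, with error $O(p^{-\eta})$. Let $T_0$ be the mean of $gT(v)g^{-1}$ over $g\in\mathbf G$. Applying Proposition \ref{prop:exp} to the orthogonal complement of the invariants in $\mathrm{End}(\mathcal V)$, we get
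\begin{equation}\label{eq:T0}
\Sigma^2\ll\|T_0\|+p^{-\delta'}+p^{-\eta}.
\end{equation}

It remains to bound $T_0$. The matrix $1+dX\in\mathcal A$ sends $[x:1]$ to $[x+dQ_X(x):1]$, where
\[
Q_X(x)=X_{12}+(X_{11}-X_{22})x-X_{21}x^2 .
\]
Hence the function $[x:1]\mapsto\mathbf 1_{x\equiv x_0\,(K)}\,e(mx/q)$ is an eigenvector of $\mathcal A$, and its character depends only on $m$ and $x_0$ modulo $K$. If $p\nmid m$, this character is non-trivial on $\nn(q/p)\in\mathcal A$. Thus at most $K^2$ of the $v_\xi$ are non-zero, and each of them has $\xi(\nn(q/p))\neq1$. In particular,
\[
\tr T_0=\tr T(v)=\sum_\xi\|v_\xi\|\leq K .
\]

Let $E$ be an eigenspace of $T_0$ with positive eigenvalue, and $P_E$ the projection onto it. Then $E$ is $\mathbf G$-invariant, and $\tr(P_ET(v))=\tr(P_ET_0)>0$. So $P_Ev_\xi\neq0$ for some $\xi$, and $\nn(q/p)$ acts non-trivially on $E$. By \eqref{eq:dim}, $\dim E\geq\varphi(q)/2$. Since $T_0$ is positive, all its eigenvalues are at most $2K/\varphi(q)$. Therefore
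\[
\|T_0\|^2\leq\frac{2K^2}{\varphi(q)}\leq\frac{3K}{d}\leq\frac3p .
\]
Together with \eqref{eq:T0}, this proves the theorem. \qed

\section{Remaining Lemmas}\label{sec:rem}

\subsection{Proof of Lemma \ref{lem:quad}}
This is a subconvexity bound for a twisted period, of the kind proved in \cite{Ve}. We give a direct argument, which is a quantitative form of Furstenberg's principle \cite{Fu} that deterministic and independent processes are disjoint.

Let $\Phi_\omega=U_p\Psi_\omega$ be as in Section \ref{subsec:final}, with $D=p^2$. Put $Y=p^2y\in[1/p,p^2]$ and $g_x=\nn(x/p)\ba(Y)$. By \eqref{eq:Eomega},
\[
\widetilde E_\omega(y)=\frac1{p-1}\sum_{x\bmod p}\omega(x)\Phi_\omega(g_x).
\]
By Lemma \ref{lem:Bessel}, $\Psi_\omega$ and its first derivatives are $O(Z^C)$. By \eqref{eq:UP}, $\Phi_\omega$ differs by $O(Z^C/p)$ from the $\Gamma$-invariant function $(1+p^{-1})P\mathcal W\Psi_\omega$. So it suffices to show that
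\begin{equation}\label{eq:goal}
\frac1p\sum_{x\bmod p}\omega(x)\Phi(g_x)\ll p^{-1/500}
\end{equation}
for any function $\Phi$ on $\Gamma\backslash G$ that is bounded by $1$ together with its first derivatives.

Let $H=\lfloor p^{1/20}\rfloor$. Since $g_{x+h}=g_x\nn(h/(pY))$, the left side of \eqref{eq:goal} equals
\[
\frac1p\sum_{x\bmod p}\Theta_x(g_x),\qquad \Theta_x(g)=\frac1H\sum_{h=1}^H\omega(x+h)\Phi\Big(g\,\nn\Big(\frac h{pY}\Big)\Big).
\]
As $pY\geq1$, the function $\Theta_x$ has Lipschitz constant $O(H^2)$ for a left invariant metric on $G$. The points $\Gamma g_x$ lie in the part of the fundamental domain of height at most $\max(Y,1/Y)\leq p^2$. This part is covered by $O(H^9\log p)$ balls of radius $H^{-3}$. If $\mathcal N$ is the set of their centres, then
\[
|\Theta_x(g_x)|\leq\max_{g\in\mathcal N}|\Theta_x(g)|+O(1/H).
\]
For fixed $g$, expanding the power and using Weil's bound gives
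\[
\frac1p\sum_{x\bmod p}|\Theta_x(g)|^{20}\ll H^{-10}+p^{-1/2}.
\]
By H\"older's inequality, the left side of \eqref{eq:goal} is
\[
\ll\big(H^9(H^{-10}+p^{-1/2})\log p\big)^{1/20}+H^{-1}\ll p^{-1/500},
\]
as required. \qed

\subsection{Proof of Lemma \ref{lem:lift}}\label{subsec:lift}
We follow Serre's argument for subgroups \cite[Chapter IV]{Se}. Call an element \emph{short} if it is a product of $O_j(1)$ elements of $H$. Let $\mathbf G_i$ be the kernel of reduction modulo $p^i$, so that $\mathbf G_i/\mathbf G_{i+1}\cong\mathfrak{sl}_2(\F_p)$ for $1\leq i<j$. It suffices to show that short elements represent every class of each of these quotients.

First, $\mathbf G_1\setminus\mathbf G_2$ contains a short element. To see this, choose a section $s:SL_2(\F_p)\to H$. If $s(x)s(y)s(xy)^{-1}$ always lay in $\mathbf G_2$, then $s$ would be a homomorphism modulo $p^2$. So $\nn(1)$ would have a lift $1+X$ of order $p$ modulo $p^2$. But $X^2\equiv0\pmod p$ and $p\geq5$, so $(1+X)^p\equiv1+pX\not\equiv1\pmod{p^2}$.

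Next, suppose that a short element represents some $X\neq0$ in $\mathbf G_i/\mathbf G_{i+1}$. Conjugating by $H$, we see that every conjugate of $X$ has a short representative, so we may assume $X_{21}\neq0$. With $X_t=\nn(t)X\nn(-t)$,
\[
X_{t+1}-X_t-X_1+X_0=-2tX_{21}\mat0100 .
\]
As $t$ varies this covers a line, and three conjugates of that line span $\mathfrak{sl}_2(\F_p)$. So short elements cover $\mathbf G_i/\mathbf G_{i+1}$.

Finally, the commutator of $1+pX$ and $1+p^iX'$ is $1+p^{i+1}(XX'-X'X)$ modulo $p^{i+2}$. If $i+1<j$, this gives a short element of $\mathbf G_{i+1}\setminus\mathbf G_{i+2}$. The lemma follows by induction on $i$. \qed

\begin{thebibliography}{KMS17}

\bibitem[BH08]{BH} V. Blomer and G. Harcos, The spectral decomposition of shifted convolution sums, \emph{Duke Math. J.} 144 (2008), 321--339.

\bibitem[BM15]{BM} V. Blomer and D. Mili\'cevi\'c, The second moment of twisted modular $L$-functions, \emph{Geom. Funct. Anal.} 25 (2015), 453--516.

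\bibitem[BG08]{BG} J. Bourgain and A. Gamburd, Uniform expansion bounds for Cayley graphs of $SL_2(\F_p)$, \emph{Ann. of Math.} 167 (2008), 625--642.

\bibitem[Cau26]{Ded} \emph{The Cauchy distribution of fixed-denominator Dedekind sums}, preprint, arXiv:2612.39726.

\bibitem[Das23]{Da} A. Dasgupta, Short second moment bound for GL(2) $L$-functions in $q$-aspect, arXiv:2309.14593.

\bibitem[Fur67]{Fu} H. Furstenberg, Disjointness in ergodic theory, minimal sets, and a problem in Diophantine approximation, \emph{Math. Systems Theory} 1 (1967), 1--49.

\bibitem[GY23]{GY} B. Garcia and M. P. Young, Asymptotic second moment of Dirichlet $L$-functions along a thin coset, arXiv:2312.08482.

\bibitem[Goo82]{Go} A. Good, The square mean of Dirichlet series associated with cusp forms, \emph{Mathematika} 29 (1982), 278--295.

\bibitem[Hel08]{He} H. A. Helfgott, Growth and generation in $SL_2(\Z/p\Z)$, \emph{Ann. of Math.} 167 (2008), 601--623.

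\bibitem[IM94]{IM} A. Ivi\'c and Y. Motohashi, The mean square of the error term for the fourth power mean of the zeta-function, \emph{Proc. London Math. Soc.} 69 (1994), 309--329.

\bibitem[Iwa80]{Iw80} H. Iwaniec, Fourier coefficients of cusp forms and the Riemann zeta-function, \emph{S\'eminaire de Th\'eorie des Nombres de Bordeaux} (1979--1980), Exp. 18.

\bibitem[Iwa02]{Iw02} H. Iwaniec, \emph{Spectral Methods of Automorphic Forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem[IK04]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem[Kim03]{Ki} H. H. Kim, Functoriality for the exterior square of $GL_4$ and the symmetric fourth of $GL_2$, with Appendix 2 by H. H. Kim and P. Sarnak, \emph{J. Amer. Math. Soc.} 16 (2003), 139--183.

\bibitem[KMS17]{KMS} E. Kowalski, Ph. Michel and W. Sawin, Bilinear forms with Kloosterman sums and applications, \emph{Ann. of Math.} 186 (2017), 413--500.

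\bibitem[Pas25]{Pa} A. Pascadi, Non-abelian amplification and bilinear forms with Kloosterman sums, arXiv:2511.08445.

\bibitem[PY23]{PY} I. Petrow and M. P. Young, The fourth moment of Dirichlet $L$-functions along a coset and the Weyl bound, \emph{Duke Math. J.} 172 (2023), 1879--1960.

\bibitem[Rez08]{Re} A. Reznikov, Rankin--Selberg without unfolding and bounds for spherical Fourier coefficients of Maass forms, \emph{J. Amer. Math. Soc.} 21 (2008), 439--477.

\bibitem[Ser68]{Se} J.-P. Serre, \emph{Abelian $l$-adic Representations and Elliptic Curves}, Benjamin, 1968.

\bibitem[Shk21]{Sh} I. D. Shkredov, Modular hyperbolas and bilinear forms of Kloosterman sums, \emph{J. Number Theory} 220 (2021), 182--211.

\bibitem[Tao15]{Ta} T. Tao, \emph{Expansion in Finite Simple Groups of Lie Type}, Amer. Math. Soc., 2015.

\bibitem[Ven10]{Ve} A. Venkatesh, Sparse equidistribution problems, period bounds and subconvexity, \emph{Ann. of Math.} 172 (2010), 989--1094.

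\bibitem[You26]{Yo} M. P. Young, Remarks on the distribution of Dirichlet $L$-functions along cosets, arXiv:2605.07869.

\end{thebibliography}

\end{document}
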